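\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\Arg}{Arg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Hershkowitz--Johnson problem on $P$-matrix powers\\ up to dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that a real $n\times n$ matrix, all of whose powers have positive principal minors, has only positive eigenvalues if $n\le 7$. Hershkowitz and Johnson asked in 1986 whether this is true for every $n$, and it was known for $n\le 4$. We also obtain a positive answer in every dimension if at most two eigenvalues are non-real, and for $n\le 12$ if all eigenvalues have the same modulus. The general question is not settled here. From $n=5$ on, the characteristic polynomials of the powers no longer decide the problem. We supplement them with two topological obstructions, both derived from the coordinatewise median of three vectors. One of them shows that, in any dimension, the identity is the only $P$-matrix whose cube is the identity.
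\end{abstract}

\tableofcontents

\section{Introduction}
In 1986, Hershkowitz and Johnson \cite{HJ} asked whether the implication
\begin{equation}\label{question}
\text{all principal minors of } A,A^2,A^3,\ldots \text{ are positive}\quad\Longrightarrow\quad \sigma(A)\subset(0,\infty)
\end{equation}
holds for every $A\in\R^{n\times n}$, where $\sigma(A)$ denotes the spectrum. The standard examples, namely symmetric positive definite matrices, totally positive matrices and triangular matrices with positive diagonal, all have positive spectrum.

The implication is known for $n\le4$; see \cite{HJ} and the work of Hershkowitz and Keller \cite{HK} from 2003. Kushel \cite{Kushel} considered matrices for which only the high powers have positive principal minors. More recently, powers and roots of such matrices have been studied in \cite{MST,JMT,Xie}. To our knowledge, \eqref{question} has not been decided for any $n\ge5$. We use the following terminology.

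\begin{definition}
A matrix $A\in\R^{n\times n}$ is a \emph{$P$-matrix} if $\det A[S]>0$ for every principal submatrix $A[S]$. It is a \emph{$PM$-matrix} if $A^m$ is a $P$-matrix for every $m\in\N=\{1,2,\ldots\}$. It is a \emph{$Q$-matrix} if all coefficients of
\[
\det(tI+A)\ =\ t^n+e_1(\lambda)\,t^{n-1}+\ldots+e_n(\lambda)
\]
are positive. Here $e_k(\lambda)$ is the $k$-th elementary symmetric polynomial of the eigenvalues.
\end{definition}

Since $e_k(\lambda)=\sum_{|S|=k}\det A[S]$, every $P$-matrix is a $Q$-matrix. Eigenvalues are always counted with algebraic multiplicity, and $\Arg$ takes values in $(-\pi,\pi]$.

\begin{theorem}\label{main}
Let $A\in\R^{n\times n}$ be a $PM$-matrix. Then all eigenvalues of $A$ are positive in each of the following cases:
\begin{itemize}
\item[(a)] $n\le 7$;
\item[(b)] $n$ is arbitrary and $A$ has at most two non-real eigenvalues;
\item[(c)] $n\le 12$ and all eigenvalues of $A$ have the same modulus.
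\end{itemize}
\end{theorem}

We deduce this from three restrictions that are valid in every dimension.

\begin{theorem}\label{structure}
Let $A\in\R^{n\times n}$ be a $PM$-matrix, and let $\theta_1,\ldots,\theta_r\in(0,\pi)$ be the arguments of its eigenvalues in the open upper half-plane. Then:
\begin{itemize}
\item[(i)] each $e^{i\theta_j}$ is a root of unity of odd order;
\item[(ii)] $\prod_{j=1}^r\cos(m\theta_j/2)>0$ for all $m\in\N$;
\item[(iii)] if all eigenvalues of $A$ have the same modulus, then none of the orders in (i) is divisible by $3$.
\end{itemize}
\end{theorem}

\begin{remark}\label{counter}
Neither of the two obvious weakenings of the hypothesis is possible. Let
\[
Z=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad \sigma(Z)=\{1,e^{2\pi i/3},e^{-2\pi i/3}\}.
\]
All powers of $Z$ have nonnegative principal minors. Moreover, all powers of the $5\times5$ matrix $Z\oplus I_2$ are $Q$-matrices, because
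\[
(t^3+1)(t+1)^2\ =\ t^5+2t^4+t^3+t^2+2t+1 .
\]
For $n\ge5$, a proof of \eqref{question} must therefore use more than the sums of principal minors.
\end{remark}

The results we quote are the sign characterization of $P$-matrices by Fiedler and Pt\'ak \cite{FP}, the sector theorems of Kellogg \cite{Kellogg} and Obrechkoff \cite{Obr}, and classical facts from algebraic topology. Our arguments do not decide \eqref{question} for $n\ge8$. Section \ref{sec:eight} describes what remains to be excluded for $n=8$.

\section{Proof of Theorems \ref{main} and \ref{structure}}
For $u,v\in\R^n$, let
\[
\bx(u,v)\ =\ \{w\in\R^n \mid \min(u_i,v_i)\le w_i\le\max(u_i,v_i)\ \text{ for all } i\}.
\]
This set is convex and contains $u$ and $v$. We begin with two known lemmas.

\begin{lemma}[\cite{FP}]\label{sign}
A real matrix $A$ is a $P$-matrix if and only if for every $u\neq0$ there is an index $i$ with $u_i(Au)_i>0$. Equivalently, $0\notin\bx(u,Au)$ for all $u\ne0$.
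\end{lemma}

In particular, the real eigenvalues of a $P$-matrix are positive.

\begin{lemma}\label{sector}
Let $\lambda_1,\ldots,\lambda_s$ be nonzero complex numbers such that $\prod_{j=1}^s(t+\lambda_j)$ has nonnegative coefficients.
\begin{itemize}
\item[(a)] {\rm(Kellogg \cite{Kellogg})} We have $|\Arg\lambda_j|\le\pi-\pi/s$ for all $j$. The inequality is strict if $s\ge2$ and all coefficients are positive.
\item[(b)] {\rm(Obrechkoff \cite{Obr}, see also \cite{EF})} For $0<\alpha<\pi/2$, at most $2\alpha s/\pi$ of the $\lambda_j$ satisfy $|\Arg\lambda_j|\ge\pi-\alpha$.
\end{itemize}
\end{lemma}

The argument now has three steps:
\begin{itemize}
\item[1.)] We use the coefficients of $\det(tI+A^m)$ for large $m$ to restrict the eigenvalues on each circle about the origin.
\item[2.)] We use the boxes of Lemma \ref{sign} to obtain restrictions that these coefficients do not detect.
\item[3.)] We pass to a power of $A$ whose eigenvalues are positive multiples of $p$-th roots of unity for one prime $p$, and count multiplicities.
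\end{itemize}

The first step consists of the following lemma.

\begin{lemma}\label{circle}
Let $A$ be a $PM$-matrix, and let $\rho\zeta_1,\ldots,\rho\zeta_s$ be all its eigenvalues of a given modulus $\rho>0$. Then $\prod_{j=1}^s(t+\zeta_j^m)$ has nonnegative coefficients for every $m\in\N$.
\end{lemma}
\begin{proof}
Suppose that $A$ has exactly $d$ eigenvalues of modulus greater than $\rho$. Their product $\Delta$ is positive, since they consist of positive numbers and conjugate pairs. Let $0\le k\le s$. A product of $d+k$ eigenvalues has modulus at most $\Delta\rho^k$. Equality holds exactly when it consists of the $d$ large eigenvalues and $k$ eigenvalues of modulus $\rho$. Taking powers componentwise, we obtain
\[
0\ <\ \frac{e_{d+k}(\lambda^\ell)}{(\Delta\rho^k)^\ell}\ =\ e_k(\zeta^\ell)+o(1)\qquad\text{as }\ell\to\infty .
\]
By compactness of the torus, there are integers $\ell_\nu\to\infty$ with $\zeta_j^{\ell_\nu}\to1$ for all $j$. The choice $\ell=m+\ell_\nu$ gives $e_k(\zeta^m)\ge0$ in the limit.
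\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}\,(i)]
By Lemmas \ref{circle} and \ref{sector}\,(a), the closure of $\{e^{im\theta_j}\mid m\in\N\}$ does not contain $-1$. This closure is a closed subgroup of the unit circle, so it is finite and of odd order.
\end{proof}

For the second step, let $\med(u,v,w)\in\R^n$ be the vector whose $i$-th entry is the median of $u_i,v_i,w_i$. This function is continuous and symmetric in its three arguments. The median of three numbers lies between any two of them, and hence
\begin{equation}\label{median}
\med(u,v,w)\ \in\ \bx(u,v)\cap\bx(v,w)\cap\bx(w,u).
\end{equation}
The segments joining the median to the sides of the triangle $u,v,w$ thus stay inside the three boxes. If the boxes avoid the origin, we can contract the boundary of the triangle without meeting the origin, and the contraction depends continuously on the vertices.

We write $\GL^+(n)$ for the group of real $n\times n$ matrices with positive determinant.

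\begin{lemma}\label{triangle}
Let $n\ge3$, and suppose that $B$, $C$ and $CB$ are $P$-matrices of size $n$. Let $L\colon S^1\to\R^{n\times n}$ be the loop formed by the straight segments from $I$ to $B$, from $B$ to $CB$, and from $CB$ to $I$. Then $L$ lies in $\GL^+(n)$ and is null-homotopic there.
\end{lemma}
\begin{proof}
Let $u\neq0$. By Lemma \ref{sign}, none of the sets
\[
\bx(u,Bu),\qquad \bx(Bu,CBu),\qquad \bx(u,CBu)
\]
contains $0$. For each $z\in S^1$, the vector $L(z)u$ lies in one of them. Therefore $L(z)$ is invertible, and $\det L(z)>0$ by continuity. By \eqref{median} and the convexity of the boxes,
\begin{equation}\label{filling}
F(\tau z,u)\ =\ \tau\,L(z)u+(1-\tau)\med(u,Bu,CBu),\qquad 0\le\tau\le1,\quad z\in S^1,
\end{equation}
is nonzero as well. Thus $F$ is a continuous map $D^2\times S^{n-1}\to\R^n\setminus\{0\}$ that extends $(z,u)\mapsto L(z)u$.

Recall that the Hopf construction assigns to a map $f\colon S^1\times S^{n-1}\to S^{n-1}$ a map from the join $S^1*S^{n-1}=S^{n+1}$ to $S^n$, whose homotopy class depends only on that of $f$. For $f(z,u)=L(z)u/|L(z)u|$, this class is the image of $[L]$ under the $J$-homomorphism
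\[
J\colon\ \pi_1(\GL^+(n))=\pi_1(\SO(n))\ \longrightarrow\ \pi_{n+1}(S^n).
\]
For $n\ge3$, this is an isomorphism between groups of order two \cite{Whitehead}. Our map $f$ extends to $D^2\times S^{n-1}$, so its Hopf construction extends to the ball $D^2*S^{n-1}$. Hence $J[L]=0$, and therefore $[L]=0$.
\end{proof}

A proof that avoids the $J$-homomorphism is given in Section \ref{sec:alt}.

\begin{proof}[Proof of Theorem \ref{structure}\,(ii)]
After replacing $A$ by $A\oplus I_2$, we may assume $n\ge3$. No power of $A$ has a negative eigenvalue, so there are unique integers $\kappa_j(m)$ with
\[
m\theta_j-2\pi\kappa_j(m)\ \in\ (-\pi,\pi).
\]
The sign of $\cos(m\theta_j/2)$ is $(-1)^{\kappa_j(m)}$, and $\kappa_j(1)=0$. It therefore suffices to prove
\begin{equation}\label{step}
\sum_{j=1}^r\bigl(\kappa_j(m+1)-\kappa_j(m)\bigr)\ \equiv\ 0\pmod 2\qquad\text{for all } m\in\N .
\end{equation}

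We apply Lemma \ref{triangle} with $B=A$ and $C=A^m$. The resulting null-homotopic loop has the form $L(z)=q_z(A)$, where $q_z$ runs through the triangle of real polynomials with vertices $1,t,t^{m+1}$. Let $A=A_s+A_{\rm nil}$ be the real Jordan decomposition. The matrices $A_s+\tau A_{\rm nil}$ all have the same eigenvalues, so $q_z(A_s+\tau A_{\rm nil})$ is invertible for all $z$ and $\tau$. Hence the loop $q_z(A_s)$ is null-homotopic too.

After a fixed change of basis, this loop is block diagonal. The real eigenvalues contribute positive $1\times1$ blocks. The eigenvalue $\lambda_j$ with argument $\theta_j$ contributes the $2\times2$ block that represents multiplication by the complex number $q_z(\lambda_j)$. A full rotation in a coordinate plane generates $\pi_1(\SO(n))=\Z/2$, so the sum of the winding numbers of the loops $q_z(\lambda_j)$ about $0$ is even. The $j$-th loop is the triangle with vertices $1,\lambda_j,\lambda_j^{m+1}$, and its winding number is
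\[
\frac1{2\pi}\bigl(\Arg\lambda_j+\Arg\lambda_j^m-\Arg\lambda_j^{m+1}\bigr)\ =\ \kappa_j(m+1)-\kappa_j(m).
\]
This proves \eqref{step}.
\end{proof}

The case $m=2$ of (ii) says that an even number of the $\theta_j$ lie in $(\pi/2,\pi)$. This special case concerns only $A$ and $A^2$, and we claim no priority for it.

Statement (ii) gives no information when every argument occurs an even number of times. The next obstruction uses the symmetry of the median and does not depend on multiplicities.

\begin{proposition}\label{cube}
Let $G$ be a $P$-matrix of any size with $G^3=I$. Then $G=I$.
\end{proposition}
\begin{proof}
Write $\R^n=V_0\oplus V$ with $V_0=\ker(G-I)$ and $V=\ker(I+G+G^2)$, and let $\Pi$ be the projection onto $V$ along $V_0$. Suppose that $V\neq\{0\}$. Then $V$ has even dimension, since $G$ has no real eigenvalue on $V$. We first show that
\begin{equation}\label{avoid}
\bx(v,Gv)\cap V_0\ =\ \emptyset\qquad\text{for all } v\in V\setminus\{0\}.
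\end{equation}
Indeed, if $w$ belonged to this intersection, then $u=v-w$ would be nonzero and $Gu=Gv-w$. Thus $0\in\bx(u,Gu)$, contrary to Lemma \ref{sign}.

Now define
\[
\Phi\colon V\to V,\qquad \Phi(v)\ =\ \Pi\med(v,Gv,G^2v).
\]
For $v\neq0$ and $0\le\tau\le1$, the point $(1-\tau)v+\tau\med(v,Gv,G^2v)$ lies in $\bx(v,Gv)$ by \eqref{median}. By \eqref{avoid}, its projection $(1-\tau)v+\tau\Phi(v)$ is nonzero. Choose a $G$-invariant inner product on $V$, with unit sphere $\Sigma$. We have shown that $\varphi=\Phi/|\Phi|\colon\Sigma\to\Sigma$ is well defined and homotopic to the identity. Hence $\deg\varphi=1$.

On the other hand, $G^3=I$ and the symmetry of the median give $\varphi\circ G=\varphi$. The group $\{I,G,G^2\}$ acts freely on $\Sigma$ and preserves its orientation. So $\varphi$ factors through the three-sheeted covering $\Sigma\to\Sigma/\{I,G,G^2\}$ of closed connected oriented manifolds. Therefore $\deg\varphi$ is divisible by $3$, a contradiction.
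\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}\,(iii)]
We may scale $A$ so that its eigenvalues have modulus one. By (i) they are roots of unity. Let $N$ be the least common multiple of their orders, and suppose that $3$ divides $N$. Then $C=A^{N/3}$ is a $PM$-matrix whose eigenvalues are cube roots of unity, not all equal to $1$. Write $C=GU$, where $G$ and $U$ are real and commute, $G$ is semisimple and $U$ is unipotent. Then $G^3=I$ and $G\ne I$.

The entries of $U^x=\exp(x\log U)$ are polynomials in $x$. Thus, for each index set $S$,
\[
f_S(x)\ =\ \det\,(GU^x)[S]
\]
is a polynomial. For $x\in\{1,4,7,\ldots\}$ we have $GU^x=C^x$, which is a $P$-matrix with the same eigenvalues as $G$. At these points the $f_S(x)$ are positive, and their sum over all $S$ of a given size does not depend on $x$. Each $f_S$ is therefore bounded on an unbounded set, so it is a positive constant. In particular, $\det G[S]=f_S(0)>0$. Hence $G$ is a $P$-matrix, which contradicts Proposition \ref{cube}.
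\end{proof}

For the third step we record what a counterexample would look like.

\begin{lemma}\label{prime}
Suppose that a $PM$-matrix of size $n$ has a non-real eigenvalue. Then there are an odd prime $p<n$ and a power $A$ of this matrix whose eigenvalues are positive multiples of $p$-th roots of unity and are not all real. For $1\le j\le(p-1)/2$, let $k_j$ be the number of eigenvalues of $A$ with argument $2\pi j/p$. Then
\begin{equation}\label{mult}
p\,k_j\ \le\ n\qquad\text{for all } j.
\end{equation}
If $p\in\{3,5,11\}$, then all $k_j$ are even. If $p=7$, then $k_1\equiv k_2\equiv k_3\pmod 2$.
\end{lemma}
\begin{proof}
Let $N>1$ be the least common multiple of the orders in Theorem \ref{structure}\,(i). Choose a prime $p$ dividing $N$, and let $A$ be the power with exponent $N/p$.

Replacing $A$ by $A^m$ with $p\nmid m$ permutes the numbers $k_j$ according to $j\mapsto\pm mj \bmod p$. In this way any given index can be moved to $(p-1)/2$, which corresponds to the argument $\pi-\pi/p$. Lemma \ref{sector}\,(a) now gives $p<n$. Lemma \ref{sector}\,(b) with $\alpha=\pi/p$ gives $2k_j\le 2n/p$, which is \eqref{mult}.

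By Theorem \ref{structure}\,(ii) with $m=2$, the sum $\sum_{j>p/4}k_j$ is even. The same holds for $A^2,A^4,\ldots$ in place of $A$. The relevant data are:
\[
\begin{array}{c|c|c}
p&\text{effect of squaring on the indices}&\text{indices } j>p/4\\ \hline
3&1\to1&1\\
5&1\to2\to1&2\\
7&1\to2\to3\to1&2,\,3\\
11&1\to2\to4\to3\to5\to1&4,\,3,\,5
\end{array}
\]
The claims for $p=3,5,7$ follow at once. For $p=11$, any three consecutive terms of the cycle $(k_1,k_2,k_4,k_3,k_5)$ have an even sum. Terms three places apart therefore have the same parity. Hence all five have the same parity, and this parity is even.
\end{proof}

For $p=5$ we need one computation. Put $\gamma=-2\cos(4\pi/5)=(1+\sqrt5)/2$, so that $\gamma^2=\gamma+1$ and $\gamma>8/5$. The coefficient of $t^3$ in $(t^2-\gamma t+1)^2(t+1)^8$ is
\[
56-56\gamma+8(\gamma+3)-2\gamma\ =\ 80-50\gamma\ <\ 0 .
\]
Multiplication by $t+1$ preserves nonnegativity of coefficients. Consequently,
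\begin{equation}\label{golden}
(t^2-\gamma t+1)^2(t+1)^b\quad\text{has a negative coefficient whenever } 0\le b\le8 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Real eigenvalues of a $P$-matrix are positive, so we only have to exclude non-real ones.

In case (b), suppose that there is one conjugate pair, with argument $\theta_1\in(0,\pi)$. The least $m$ with $m\theta_1\ge\pi$ satisfies $\pi/2\le m\theta_1/2<\pi$. This contradicts Theorem \ref{structure}\,(ii).

In cases (a) and (c), the hypotheses are inherited by powers. We may therefore assume that $A$ is as in Lemma \ref{prime}.

\smallskip
\emph{Case (a).} Here $p\in\{3,5\}$. If $p=5$, some $k_j$ is positive and even, and \eqref{mult} gives $n\ge10$. So $p=3$, and the same reasoning gives $k_1=2$. Consider a circle about the origin that carries $k$ non-real pairs and $b$ positive eigenvalues. Lemma \ref{circle} yields $e_1(\zeta)=b-k\ge0$. Each of the two non-real pairs can thus be grouped with its own positive eigenvalue of the same modulus. Hence
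\begin{equation}\label{cubics}
\det(tI+A)\ =\ (t^3+\rho_1^3)(t^3+\rho_2^3)\,q(t)
\end{equation}
with $\rho_1,\rho_2>0$ and $\deg q=n-6\le1$. The coefficient of $t^{n-2}$ vanishes, so $A$ is not a $P$-matrix.

\smallskip
\emph{Case (c).} We scale the common modulus to $1$. By Theorem \ref{structure}\,(iii) and $p<n\le12$, we have $p\in\{5,7,11\}$.

If $p=11$, some $k_j$ is at least $2$, contrary to \eqref{mult}.

If $p=7$, then \eqref{mult} gives $k_j\le1$, and the parity condition forces $k_1=k_2=k_3=1$. Thus $\det(tI+A)=(t^7+1)(t+1)^{n-7}$, whose coefficient of $t^6$ vanishes.

If $p=5$, then $k_1,k_2\in\{0,2\}$ and $n\ge10$. For $k_1=k_2=2$ we get $\det(tI+A)=(t^5+1)^2(t+1)^{n-10}$, whose coefficient of $t^4$ vanishes. Otherwise we may assume $(k_1,k_2)=(0,2)$, after squaring $A$ if necessary. Then $\det(tI+A)=(t^2-\gamma t+1)^2(t+1)^{n-4}$, which has a negative coefficient by \eqref{golden}.

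Each possibility contradicts the fact that $A$ is a $Q$-matrix.
\end{proof}

\section{Consequences and Connections}

\subsection{Kellogg's bound for three distinct eigenvalues}
The eigenvalues of an $n\times n$ $P$-matrix satisfy $|\Arg\lambda|<\pi-\pi/n$ for $n\ge2$, and this sector widens as $n$ grows. For diagonalizable matrices with three distinct eigenvalues of equal modulus, the bound for $n=3$ holds in every dimension.

\begin{corollary}
Let $0<\theta<\pi$. A diagonalizable $P$-matrix with spectrum $\{1,e^{i\theta},e^{-i\theta}\}$, of some size and with some multiplicities, exists if and only if $\theta<2\pi/3$.
\end{corollary}
\begin{proof}
The rotation of $\R^3$ by $\theta$ about the axis $(1,1,1)$ has determinant $1$, and all its principal minors of sizes one and two equal $(1+2\cos\theta)/3$. It is therefore a $P$-matrix for $\theta<2\pi/3$.

Conversely, let $A$ be such a matrix with $\theta\ge2\pi/3$. For $0\le\tau<1$, put $G_\tau=(A+\tau I)(I+\tau A)^{-1}$. Given $u\neq0$, write $u=v+\tau Av$ and choose $i$ with $v_i(Av)_i>0$. Then
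\[
u_i(G_\tau u)_i\ =\ \bigl(v_i+\tau(Av)_i\bigr)\bigl((Av)_i+\tau v_i\bigr)\ >\ 0,
\]
so $G_\tau$ is a $P$-matrix. It is diagonalizable with spectrum $\{1,e^{\pm i\theta_\tau}\}$, where $\tan(\theta_\tau/2)=\frac{1-\tau}{1+\tau}\tan(\theta/2)$. For a suitable $\tau$ we have $\theta_\tau=2\pi/3$, which contradicts Proposition \ref{cube}.
\end{proof}

\subsection{Relation to $Q$-matrices}
Hershkowitz \cite{H83} proved that every $Q$-matrix has the same eigenvalues as some $P$-matrix. This cannot be strengthened to similarity.

\begin{corollary}
For every $n\ge5$, the $Q$-matrix $Z\oplus I_{n-3}$ is not similar to any $P$-matrix.
\end{corollary}
\begin{proof}
It is a $Q$-matrix by Remark \ref{counter}. Every matrix similar to it has order three, so Proposition \ref{cube} applies.
\end{proof}

\subsection{Eventual $P$-matrices and finite groups}
Following \cite{Kushel}, we call $A$ \emph{eventually $P$} if $A^m$ is a $P$-matrix for all sufficiently large $m$.

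\begin{corollary}
Theorem \ref{main} remains true for matrices that are eventually $P$.
\end{corollary}
\begin{proof}
For large $m$, both $A^m$ and $A^{m+1}$ are $PM$-matrices, and they inherit hypothesis (a), (b) or (c). Hence every eigenvalue satisfies $\lambda^m>0$ and $\lambda^{m+1}>0$, so $\lambda>0$.
\end{proof}

\begin{corollary}
A finite group of $n\times n$ $P$-matrices has order coprime to $6$. It is trivial if $n\le12$.
\end{corollary}
\begin{proof}
An element of order two would have the eigenvalue $-1$, and elements of order three are excluded by Proposition \ref{cube}. Every element is a diagonalizable $PM$-matrix with eigenvalues of modulus one, so the second claim follows from Theorem \ref{main}\,(c).
\end{proof}

\subsection{The first undecided dimension}\label{sec:eight}
\begin{proposition}
If \eqref{question} fails for $n=8$, then there is a $PM$-matrix $A$ with
\[
\det(tI+A)\ =\ (t^3+\rho_1^3)(t^3+\rho_2^3)(t+\alpha)(t+\beta),\qquad \rho_1,\rho_2,\alpha,\beta>0 .
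\]
\end{proposition}
\begin{proof}
Take $A$ and $p\in\{3,5,7\}$ from Lemma \ref{prime}. As before, $p=5$ would require $n\ge10$. If $p=7$, then $k_1=k_2=k_3=1$. By Lemmas \ref{circle} and \ref{sector}\,(a), the circle through the eigenvalue with argument $6\pi/7$ carries at least seven eigenvalues. It therefore carries all three pairs and a positive eigenvalue. This gives $\det(tI+A)=(t^7+\rho^7)(t+\alpha)$, which has vanishing coefficients. Hence $p=3$ and $k_1=2$, and the argument for \eqref{cubics} gives the stated form.
\end{proof}

All powers of a matrix with this characteristic polynomial are $Q$-matrices, and parts (i) and (ii) of Theorem \ref{structure} are satisfied. Part (iii) excludes $\rho_1=\rho_2=\alpha=\beta$. We have not been able to exclude the whole family.

\section{Alternative proof of Lemma \ref{triangle}}\label{sec:alt}
The median changes sign when all three of its arguments do. This allows us to replace the $J$-homomorphism by a computation with Stiefel--Whitney classes. All cohomology below has coefficients in $\Z/2$.

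We use the projective bundle formula \cite{Husemoller}. Let $E$ be a real vector bundle of rank $n$ over a finite complex $X$, and let $x\in H^1(\mathbb P(E))$ be the class of the tautological line bundle $\xi$. Then $H^*(\mathbb P(E))$ is free over $H^*(X)$ with basis $1,x,\ldots,x^{n-1}$, and
\begin{equation}\label{bundle}
x^n+w_1(E)\,x^{n-1}+\ldots+w_n(E)\ =\ 0 .
\end{equation}

\begin{proof}
As in the first proof, $L$ lies in $\GL^+(n)$, and the map $F$ in \eqref{filling} is nonzero for $u\ne0$. Let $E$ be the bundle over $S^2=D_+\cup D_-$ obtained by identifying $(z,u)\in\partial D_+\times\R^n$ with $(z,L(z)u)\in\partial D_-\times\R^n$. Define $\Psi\colon E\to\R^n$ by
\[
\Psi(y,u)=F(y,u)\quad\text{over } D_+,\qquad\qquad \Psi(y,u)=u\quad\text{over } D_- .
\]
The two formulas agree over the equator. The map $\Psi$ is odd on each fibre and does not vanish outside the zero section. Its restriction to the sphere bundle therefore defines a nowhere vanishing section of $\xi^{\oplus n}$ over $\mathbb P(E)$. Hence $x^n=w_n(\xi^{\oplus n})=0$.

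Over $S^2$, the only class $w_k(E)$ with $k\ge1$ that can be nonzero is $w_2(E)$. So \eqref{bundle} reduces to $w_2(E)\,x^{n-2}=0$, and freeness gives $w_2(E)=0$. For $n\ge3$, the class $w_2(E)\in H^2(S^2)=\Z/2$ equals the class of the clutching loop in $\pi_1(\GL^+(n))=\Z/2$. Thus $L$ is null-homotopic.
\end{proof}

\end{document}
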